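\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathtt{val}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\Edg}{\operatorname{Edg}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}

\title{Strategy Complexity of Borel Payoffs in Countable MDPs:\\
A Characterization of $\omega$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider countable Markov decision processes (MDPs) whose transitions are silent or carry one of finitely many colors, with an arbitrary bounded Borel payoff on the sequence of colors. We determine all payoffs for which $\eps$-optimal strategies need only a step counter and a bounded chromatic memory, i.e., a memory whose updates read the colors and the step counter. They are exactly the payoffs computed by a finite automaton with discounting and a Muller payoff.

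In particular, a Borel objective has such strategies if and only if it is $\omega$-regular. In contrast to the known characterization for two-player games, nothing is assumed about the complement of the objective. The lower bound holds for randomized strategies in finitely branching acyclic MDPs.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
The memory needed for good play in countably infinite MDPs has been determined one objective at a time. Reachability needs none~\cite{Orn69}. B\"uchi and parity objectives need a step counter and one extra bit~\cite{KMST19,KMST20}. Mayr and Munday~\cite{MM23} showed that a step counter suffices for the $\liminf$ of the point payoff, whereas a step counter plus finite memory fails for mean payoff and total payoff.

Thus a step counter plus bounded memory is the line that separates the easy objectives from the hard ones in this theory. We ask which objectives lie on which side, among all Borel objectives and, more generally, all bounded Borel payoffs.

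\paragraph{Payoffs and chromatic memory.}
We use the setting that is customary for such questions in games on graphs. Each transition carries a color from a finite set or is silent, and a payoff is a function of the infinite sequence of colors. Memory is \emph{chromatic}~\cite{Kop08}: like the reward counter of~\cite{MM23}, it is updated by reading the labels of the transitions taken.

We allow the updates to depend arbitrarily on the step counter, and to be tailored to the MDP and to $\eps$. Decisions may depend on the current state, the step counter and the memory. We say that \emph{$k$ modes suffice} in an MDP if, for every $\eps>0$, some strategy of this kind with $k$ memory modes is $\eps$-optimal. It makes no difference whether randomization is allowed.

A payoff is \emph{finite-state} if it is the expected payment of a deterministic finite automaton of the following kind. Each transition stops the automaton with some probability and then pays some amount. If it never stops, the payment depends on the set of states visited infinitely often. Discounted sums and $\omega$-regular objectives are the basic examples.

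\paragraph{Our contribution.}
We show that there are no other easy payoffs.

\begin{thm}\label{thm:main}
For a bounded Borel payoff $f$ over finitely many colors, the following are equivalent.
\begin{enumerate}
\item $f$ is finite-state.
\item There is a $k$ such that $k$ modes suffice for $f$ in every countable MDP.
\item For every finitely branching acyclic MDP there is a $k$ such that $k$ modes suffice for $f$ in it.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l||l|}\hline
Class & Step counter plus bounded chromatic memory suffices iff\\\hline
Borel objectives & $\omega$-regular (Corollary~\ref{cor:main})\\\hline
Shift invariant payoffs & finitely many values, $\omega$-regular level sets (Corollary~\ref{cor:main})\\\hline
All bounded Borel payoffs & finite-state (Theorem~\ref{thm:main})\\\hline
\end{tabular}
\caption{Summary of the results.}\label{tab}
\end{table}

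Table~\ref{tab} lists the main special cases. For this class of strategies, a lower bound no longer needs its own counterexample. It is enough to observe that the objective is not $\omega$-regular. This covers, e.g., the $\liminf$ and $\limsup$ threshold objectives for total and mean payoff with rewards in $\{-1,0,1\}$, where means are taken over the colored steps. The theorem also shows that maximizing a payoff is easy exactly when minimizing it is, and that the easy objectives form a Boolean algebra.

The work lies in the lower bound, and the obstacle is the step counter. Time-dependent updates let a finite memory simulate a probabilistic automaton, and hence count approximately, so ordinary pumping arguments fail. We prove a converse: if colors are emitted at suitable random times, every such memory behaves like a mixture of time-independent probabilistic automata. We use this to prove two closure properties, one for words of high payoff and one for words of low payoff. If the payoff is not finite-state, they lead to a contradiction with the topological zero-one law.

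The restriction to chromatic memory is necessary. In Section~\ref{sec:limits} we give a non-regular objective for which one bit suffices if its updates may read the states.

\paragraph{Related work.}
The closest result is due to Bouyer, Randour and Vandenhove~\cite{BRV23}, extending Colcombet and Niwi\'nski~\cite{CN06}. In non-stochastic games on infinite graphs, without a step counter, an objective is $\omega$-regular iff \emph{both} it and its complement admit finite chromatic memory. There, one side alone is not enough. The one-sided characterizations of~\cite{Ohl23,CO22} use silent edges or neutral letters, are stated in terms of universal graphs, and include non-regular objectives. Chromatic memory in finite stochastic games is characterized in~\cite{BORV21}, and step counters in non-stochastic games are studied in~\cite{BIPTV24}. For countable MDPs, Hill and Pestien~\cite{HP87} identified a class of payoffs with good Markov strategies (our case $k=1$), and~\cite{MM22} treats $\limsup$ and $\liminf$ objectives.

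Our upper bound adapts the division into phases from~\cite{KMST19,KMST20}. The gadgets of Section~\ref{sec:high} build on the idea of~\cite{MM23} of merging branches of very different probabilities and then offering choices with graded risks. Section~\ref{sec:low} uses the counterexample of~\cite{KMST19} as a black box. The martingale step in Lemma~\ref{lem:timing} is a known device; cf.\ the local repetition lemma of~\cite{FKT17}.

\section{Preliminaries}

\paragraph{Markov decision processes.}
Fix a finite set $C$ of \emph{colors} and a \emph{silent} label $\bullet$, and let $C_\bullet=C\cup\{\bullet\}$. An MDP has a countable set of states, each controlled or random, an initial state, and transitions labeled in $C_\bullet$. Every state has a successor. Each random state carries a distribution whose support is its set of successors. The MDP is \emph{finitely branching} if all successor sets are finite, and \emph{acyclic} if its graph is.

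A \emph{strategy} maps each partial run ending in a controlled state to a distribution over the successors. The \emph{trace} of a run is its sequence of labels with $\bullet$ deleted. We consider only MDPs in which, under every strategy, the trace is almost surely infinite. We write $\E$ for expectation and $\tv$ for total variation distance.

\paragraph{Payoffs.}
A \emph{payoff} is a bounded Borel function $f:C^\omega\to\mathbb R$, applied to the trace. It is \emph{shift invariant} if $f(cx)=f(x)$ for all $c$ and $x$. An \emph{objective} is a Borel subset of $C^\omega$, identified with its indicator. The \emph{value} $\val(\M)$ is the supremum of $\E f$ over all strategies in $\M$. A strategy is \emph{$\eps$-optimal} if it attains at least $\val(\M)-\eps$.

\begin{defi}
A payoff $f$ is \emph{finite-state} if there are a deterministic automaton over $C$ with a finite state set $D$, and functions $\lambda:D\times C\to[0,1]$, $r:D\times C\to\mathbb R$ and $g:2^D\to\mathbb R$, such that
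\begin{equation}\label{eq:fs}
f(x)=\sum_{n\ge0}\lambda_0\cdots\lambda_{n-1}(1-\lambda_n)\,r_n+\Big(\prod_{n\ge0}\lambda_n\Big)\,g(\Inf).
\end{equation}
Here $\lambda_n$ and $r_n$ belong to the $n$-th transition of the automaton on $x$, and $\Inf$ is the set of states that it visits infinitely often.
\end{defi}

The weights in~\eqref{eq:fs} sum to $1$, so this class is closed under affine maps.

\paragraph{Strategy classes.}
A \emph{memory} with $k$ modes consists of a set $Q$ of size $k$, an initial mode, and one update map $Q\times C_\bullet\to Q$ for each time step. A \emph{$k$-strategy} has such a memory and picks the successor as a function of the time, the current state and the current mode. The $1$-strategies are the deterministic \emph{Markov} strategies. A strategy is \emph{MD} if its choice is a function of the state alone. We say that \emph{$k$ modes suffice} in $\M$ if there are $\eps$-optimal $k$-strategies for all $\eps>0$.

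One may also randomize the updates and choices. Sampling them all in advance, independently for each argument, shows that such a strategy is a mixture of $k$-strategies. So randomization does not increase the supremum of $\E f$.

\paragraph{Known results.}
We use the following three theorems.

\begin{thm}[{\cite[Theorems 3.2, 3.5 and 3.10]{MM23}}]\label{thm:mm}
In a countable MDP with real transition rewards, consider the objective that the $\liminf$ of the rewards is non-negative. It has $\eps$-optimal deterministic Markov strategies. If the MDP is finitely branching, it has MD strategies that are $\eps$-optimal from all states.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{KMST19}}]\label{thm:buchi}
There are a finitely branching MDP $\B$ and a set $F$ of its states such that some strategy $\sigma_\B$ visits $F$ infinitely often with positive probability, while every Markov strategy does so with probability $0$.
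\end{thm}

\begin{thm}[\cite{Sim90}]\label{thm:simon}
For every congruence of finite index on $C^+$, all words in $C^+$ have factorization trees of uniformly bounded height. In such a tree the leaves are letters, every inner node is the concatenation of its two or more children, and if there are more than two children then they all lie in one idempotent class.
\end{thm}

\section{Upper Bound}

\begin{thm}\label{thm:upper}
If $f$ is finite-state with state set $D$, then $|D|\cdot4^{|D|}$ modes suffice in every countable MDP.
\end{thm}

\begin{proof}
We may assume that $r$ and $g$ take values in $[0,1]$. Let $\sigma$ be $\eps$-optimal. Let $\Lambda_t$ be the product of the factors $\lambda$ met in the first $t$ steps, and $\Lambda_\infty$ its limit. Choose times $t_0<t_1<\cdots$ and call the intervals $(t_i,t_{i+1}]$ \emph{phases}. If these times grow fast enough, then under $\sigma$ we have $\E(\Lambda_{t_0}-\Lambda_\infty)\le\eps$, and with probability at least $1-\eps$ the set of automaton states seen in each phase equals $\Inf$.

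The memory stores the automaton state, the set $X$ seen in the first phase, and the set seen so far in the current phase. Let $f'$ be the sum of the terms of the series in~\eqref{eq:fs} that arise up to time $t_0$, plus $\Lambda_\infty g(X)$ if every phase sees exactly $X$. Then $f'\le f$, and $\E f'\ge\E f-2\eps$ under $\sigma$.

Take the product of the MDP with the step counter and this memory. Add a safe and a losing absorbing state, and insert the following random step after every step.
\begin{itemize}
\item Up to time $t_0$, a colored step leads to the safe state with probability $(1-\lambda)r$ and to the losing state with probability $(1-\lambda)(1-r)$.
\item After time $t_0$, a colored step leads to the losing state with probability $1-\lambda$.
\item In addition, the run loses with probability $1-g(X)$ at time $t_1$, and it loses at the end of any phase whose set differs from $X$.
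\end{itemize}
Under every strategy, the losing state is avoided with probability $\E f'$. Avoiding it is an instance of Theorem~\ref{thm:mm}, with reward $-1$ on its loop and $0$ elsewhere. An $\eps$-optimal deterministic Markov strategy in the product depends only on the time, the original state and the mode. It is $4\eps$-optimal for $f$.
\end{proof}

\section{Lower Bound}

Suppose that $f$ satisfies item (3) of Theorem~\ref{thm:main}. Then there is a $k$ such that
\begin{equation}\tag{H}\label{H}
\text{$k$ modes suffice for $f$ in every finitely branching acyclic MDP.}
\end{equation}
Indeed, otherwise take a counterexample $\M_k$ for each $k\ge1$, and let a chain of silent random states enter $\M_k$ with probability $2^{-k}$. No number of modes suffices in the resulting MDP. We fix $k$ as in~\eqref{H}, and assume that $f$ is not constant.

Our MDPs are built from \emph{gadgets}. These are finite acyclic pieces, padded with silent steps so that all paths from the entry to the exit have the same length. We attribute the moves at random states to \emph{chance}. Choices are made in silent steps unless stated otherwise. A \emph{hub} is a controlled state where several branches merge, so that a $k$-strategy can tell them apart only by its mode.

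\subsection{Residuals}

The \emph{residual} of $u\in C^*$ is the payoff $x\mapsto f(ux)$. Two non-constant functions are \emph{similar} if one is obtained from the other by an increasing affine map.

\begin{lem}\label{lem:res}
The non-constant residuals fall into at most $k$ similarity classes.
\end{lem}

\begin{proof}
Suppose that $u_0,\dots,u_k$ have non-constant, pairwise dissimilar residuals. This remains true after restricting them to a suitable finite set $Y\subseteq C^\omega$, since three points witness each dissimilarity. Write the $i$-th restriction as $a_i+s_ib_i$, where $a_i$ is a constant, $s_i>0$, and $b_i\in\mathbb R^Y$ is a Euclidean unit vector with sum $0$. The $b_i$ are distinct.

Let chance pick $i$ uniformly, emit $u_i$ and move to a hub. There the controller picks $j$, and chance emits $y\in Y$ with probability $(1+b_j(y))/|Y|$. The expected payoff is $a_i+s_i\langle b_i,b_j\rangle/|Y|$. As in the spherical scoring rule, it is maximal only for $j=i$. A $k$-strategy uses at most $k$ values of $j$, so it loses a fixed positive amount. This contradicts~\eqref{H}.
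\end{proof}

The similarity classes, together with one class for all constant residuals, are the states of a deterministic \emph{residual automaton}. Represent a non-constant class $p$ by the similar function $f_p$ with infimum $0$ and supremum $1$, and the constant class by $0$. For a transition $p\xrightarrow{c}p'$ we have
\begin{equation}\label{eq:rec}
f_p(cx)=(1-\lambda)r+\lambda f_{p'}(x)\qquad\text{for all }x,
\end{equation}
where $\lambda,r\in[0,1]$ depend on $(p,c)$, and $\lambda=0$ if $p'$ is the constant class. The transition is \emph{undiscounted} if $\lambda=1$. The undiscounted transitions form a partial automaton with at most $k$ states. Each $f_p$ satisfies~\eqref{H}, as one sees by prefixing MDPs with a fixed word. It remains to understand $f_p$ along undiscounted paths.

\subsection{Reduction to one idempotent class}

Write $u\equiv v$ if $u$ and $v$ connect the same pairs of states in every nondeterministic automaton over $C$ with at most $k$ states. This is a congruence of finite index. Let $\varphi$ be its quotient morphism, and let
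\[
\Edg(u)=\{(\varphi(u'),c)\mid c\in C,\ u'c\text{ is a prefix of }u\}.
\]
Write $u\cong v$ if $u\equiv v$ and $\Edg(u)=\Edg(v)$. We have $\Edg(uv)=\Edg(u)\cup\varphi(u)\Edg(v)$, where $\varphi(u)$ multiplies the first components. So $\cong$ is also a congruence of finite index. Let $[z]$ be the $\cong$-class of $z$.

\begin{prop}\label{prop:key}
Let $z\in C^+$ satisfy $zz\cong z$ and label an undiscounted cycle at $p$. Then $f_p$ is constant on $[z]^\omega$.
\end{prop}

Until this is proved, we fix $p$ and $z$, write $f$ for $f_p$, and put $e=\varphi(z)$. Let $G$ be the graph with the edge set $e\Edg(z)$, where the edge $(m,c)$ has color $c$ and leads from $m$ to $m\varphi(c)$. The word $z$ labels a closed walk at $e$ through all edges, so $G$ is strongly connected. From $zz\cong z$ we get
\begin{equation}\label{eq:edges}
e\Edg(z)\subseteq\Edg(z).
\end{equation}
A \emph{loop} is a word that labels a closed walk at $e$ in $G$. Let $\Pi$ be the compact set of words that label infinite walks from $e$. Every word in $[z]$ is a loop, so $[z]^\omega\subseteq\Pi$. Moreover,
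\begin{equation}\label{eq:vertex}
\text{if $u$ labels a walk from $e$, then $x\mapsto f(ux)$ depends only on its last vertex.}
\end{equation}
To see this, extend $u$ to a loop $uu'$. Then $zuu'\equiv z$ labels an undiscounted cycle at $p$. So $u$ labels an undiscounted path from $p$, and its last state is determined by $\varphi(zu)=e\varphi(u)$.

By \emph{sites} of $x\in\Pi$ we mean an infinite sequence of disjoint occurrences of nonempty factors. A \emph{variant} of a factor is a nonempty word that labels a walk in $G$ between the same two vertices. For example, any $\cong$-equivalent word is a variant. A \emph{variation} of $x$ replaces some of the sites by variants. It lies in $\Pi$, and by~\eqref{eq:vertex} it has payoff $f(x)$ if only finitely many sites change.

Towards a contradiction, fix $x^*,y^*\in[z]^\omega$ with $f(x^*)>f(y^*)$. Call $x\in\Pi$ \emph{high} if $f(x)>f(y^*)$, and \emph{low} otherwise. We will show that neither the high words nor the low words form a meager subset of $\Pi$. This contradicts the first part of the following standard lemma.

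\begin{lem}\label{lem:baire}
\begin{enumerate}
\item The set of high words or the set of low words is meager in $\Pi$.
\item If $U\subseteq\Pi$ is meager, there are loops $\ell_0,\ell_1,\dots$ with the following property. A word in $\Pi$ lies outside $U$ if, for infinitely many $n$, it has a prefix $u\ell_n$ where $u$ is a loop and $|u|\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Every nonempty open subset of $\Pi$ contains a cylinder $\ell\Pi$ with $\ell$ a loop. The set of high words is Borel. If it is not meager, then it is comeager in some $\ell\Pi$, and hence in $\Pi$ by~\eqref{eq:vertex}.

For (2), cover $U$ by an increasing sequence of closed nowhere dense sets $U_n$. Go through the finitely many loops $u$ with $|u|\le n$, each time extending $\ell_n$ by a loop so that $u\ell_n\Pi$ misses $U_n$.
\end{proof}

\subsection{Random timing}

A \emph{schedule} for words of length at most $n$ consists of a window of $T$ steps and random times $\tau_1<\dots<\tau_n$ in it. To \emph{schedule} a word $w$ is to emit its $l$-th letter at time $\tau_l$, and $\bullet$ at all other times of the window. Given a memory, the position of the window in time, and the mode at its start, let $P_w$ be the distribution of the mode at its end.

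A \emph{probabilistic automaton} $A$ has at most $k$ states, an initial state, a stochastic matrix $A(c)$ for each $c\in C$, and an output map from its states to $Q$. Let $A(w)$ be the product of the matrices along $w$, and let $A_w$ be the distribution of the output after reading $w$.

\begin{lem}\label{lem:timing}
For all $n$ and $\eta>0$ there is a schedule with the following property. For every memory, window position and starting mode, there is a random probabilistic automaton $A$ such that $\tv(P_w,\E A_w)\le\eta$ for all $w$ with $|w|\le n$.
\end{lem}

\begin{proof}
Assume $n\ge2$, let $H$ be large, and put $T=n^{H^2}$. Splitting the window repeatedly into $n$ equal parts gives a tree of intervals of depth $H^2$. Make the following uniform choices:
\begin{itemize}
\item numbers $a,b\in\{0,\dots,H-1\}$;
\item an interval $I$ of depth $aH$, and an interval $J\subseteq I$ of depth $aH+b$;
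\item independently for each child $J_1,\dots,J_n$ of $J$, an interval $K_l\subseteq J_l$ of depth $(a+1)H$.
\end{itemize}
Let $\tau_l$ be the first step of $K_l$.

We first remove the effect of the silent steps. For an interval $K$, let $K^-$ be $K$ without its first step. Let $\rho(K)$ be the size of the image of the map $Q\to Q$ obtained by reading $\bullet$ throughout $K^-$. Along a branch of the tree $\rho$ never decreases, so it increases fewer than $k$ times. Call an interval $K\subseteq I$ of depth $(a+1)H$ \emph{bad} if $\rho(K)>\rho(I)$ or if $K$ is the leftmost such interval. For uniform $l$, the interval $K_l$ is uniform among these intervals. Hence some $K_l$ is bad with probability at most $n(k/H+n^{-H})$.

Fix $I$. Choose $\rho(I)$ trajectories of the memory through $I^-$, under silent input, that end in distinct modes. Let the first be the one that the memory follows when the whole window is silent. The trajectories are pairwise distinct throughout $I^-$. If $K$ is not bad, their modes at the end of $K$ therefore exhaust the image of the silent map of $K^-$. So a memory that enters $K$ on trajectory $i$, and reads $c$ followed by silence, leaves $K$ on some trajectory $\gamma_K(i,c)$. For bad $K$ put $\gamma_K(i,c)=i$.

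If no $K_l$ is bad, the final mode after $w$ is obtained as follows. Start on trajectory $1$, apply $\gamma_{K_1},\gamma_{K_2},\dots$ to the successive letters of $w$, and continue the resulting trajectory silently to the end of the window.

Let $\pi_J$ be the distribution of $\gamma_K$ for uniform $K\subseteq J$ of depth $(a+1)H$. It is a probability vector with at most $k^{k|C|}$ coordinates. Along a uniformly random branch below $I$, these vectors form a martingale. The expected squared Euclidean norms of its $H$ increments sum to at most $1$. As $b$ is uniform, Cauchy--Schwarz gives
\[
\E\sum_{l=1}^n\tv(\pi_{J_l},\pi_J)\le n\sqrt{k^{k|C|}/H}.
\]
Given $I$ and $J$, the maps $\gamma_{K_l}$ are independent with distributions $\pi_{J_l}$. Up to the displayed error, we may replace them by independent samples from $\pi_J$. This defines a probabilistic automaton whose states are the trajectories. Both errors tend to $0$ as $H\to\infty$.
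\end{proof}

A probabilistic automaton can use a small transition probability to measure lengths. Since it has few parameters, it can only do so at few orders of magnitude. To exploit this, call numbers $1/k\ge\theta_1>\dots>\theta_{M+1}>0$ and $n_1,\dots,n_M\ge1$ a system of \emph{scales} if $4kMn_j\theta_{j+1}\le1$ for all $j$. Note that $n_j$ may depend arbitrarily on $\theta_j$. Put $R=k(k^2|C|+1)$.

\begin{lem}\label{lem:scales}
For every system of scales there is a schedule with the following property. For every memory and window position there are $\beta_1,\dots,\beta_M\in[0,1]$ with $\sum_j\beta_j\le R$ such that the following hold for every starting mode and every $j$, provided that the scheduled words have length at most $n_j$.
\begin{enumerate}
\item[(a)] If $\tilde v\equiv v$ and $\tilde v'\equiv v'$, then for all $B\subseteq Q$,
\[P_{\tilde vu\tilde v'}(B)\le\theta_j^{-|vv'|}P_{vuv'}(B)+\beta_j.\]
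\item[(b)] If $vv\equiv vuv\equiv vu'v\equiv v$ and $L\ge2$, then
\[\tv(P_{v^Luv^L},P_{v^Lu'v^L})\le2(1-\theta_j^{|v|})^{L-1}+\beta_j.\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:timing} with $n=\max_jn_j$ and $\eta=\theta_M^{\,n}/(4M)$. For a starting mode $q$, let $\beta_{j,q}$ be $1/M$ plus the probability that $A$ has an entry in $[\theta_{j+1},\theta_j)$. There are at most $k^2|C|$ entries, so $\sum_j\beta_{j,q}\le k^2|C|+1$. Put $\beta_j=\min(1,\max_q\beta_{j,q})$. Both claims are trivial if $\beta_j=1$.

Consider an automaton $A$ with no entry in $[\theta_{j+1},\theta_j)$. Call its entries \emph{large} if they are at least $\theta_j$, and \emph{small} otherwise. A run of length at most $n_j$ uses a small entry with probability at most $kn_j\theta_{j+1}\le1/(4M)$. The large entries form a nondeterministic automaton with at most $k$ states.

(a) If $\tilde v$ leads from one state to another along large entries, then so does $v$, and that entry of $A(v)$ is at least $\theta_j^{|v|}$. The same holds for $\tilde v'$ and $v'$. Hence
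\[A_{\tilde vu\tilde v'}(B)\le\theta_j^{-|vv'|}A_{vuv'}(B)+1/(4M).\]
Now average over $A$. Passing to the distributions $P_w$ costs at most $\eta+\theta_j^{-|vv'|}\eta\le2/(4M)$.

(b) In each row, move the mass of the small entries to a large entry, which exists since $\theta_j\le1/k$. This changes each of the two output distributions by at most $1/(4M)$. Now all nonzero entries of $A(v)$ are at least $\vartheta=\theta_j^{|v|}$, and the graph of $A(v)$ is transitive because $vv\equiv v$. So every state has an edge into a bottom strongly connected component, and every such component is a complete graph with self-loops.

After $v^L$, the state lies in a bottom component with probability at least $1-(1-\vartheta)^L$. Such a state has a self-loop under $v$. Thus every state that it reaches by $uv$ is also reached by $vuv\equiv v$, and lies in the same component. The same holds for $u'v$. Each of the remaining $L-1$ copies of $v$ then couples the two runs with probability at least $\vartheta$. Now average over $A$. The additional errors are at most $2/(4M)+2\eta\le1/M$.
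\end{proof}

The numbers $\beta_j$ depend on the window, so we must also hide which scale is used in which window.

\begin{defi}\label{def:frame}
A \emph{frame} is a gadget that emits a finite stretch of a word with sites. The stretch contains $M$ successive \emph{groups} of sites, of sizes $N_1,\dots,N_M$, and ends with the last of these sites. Given $\theta_j$, we choose group $j$, then a bound $n_j$ on the length of all words to be scheduled for it, and then $\theta_{j+1}$. We use the schedule of Lemma~\ref{lem:scales}.

Let $N=\sum_jN_j$. The frame consists of $2N$ \emph{cells} of equal duration, each with a window at a fixed position. Chance picks an \emph{offset} $o\in\{1,\dots,N\}$ uniformly. Cell $o+i$ emits the text that precedes the $i$-th site, schedules the site in its window, and leaves room for further steps. The other cells are silent.
\end{defi}

Given a memory, let $\bar\beta_j$ be the sum of $\beta_j$ over all $2N$ windows, divided by $N$. Then
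\begin{equation}\label{eq:frame}
\sum_j\bar\beta_j\le2R,\qquad\text{and}\qquad\E\big(\beta_j\text{ at the window of a given site}\big)\le\bar\beta_j .
\end{equation}

\subsection{High words}\label{sec:high}

In this subsection, a gadget may enter a \emph{sink} at the end of a site. The sink is an infinite chain that emits a walk from the current vertex of $G$ back to $e$, followed by $y^*$. By~\eqref{eq:vertex}, the resulting trace is low. In each gadget, some outcomes are designated as \emph{errors}.

\begin{lem}\label{lem:risk}
Let $x$ be high. Consider an infinite chain of gadgets with the following properties.
\begin{itemize}
\item Some strategy, called \emph{honest}, emits $x$ unless it enters a sink. Its \emph{risk}, the probability of entering a sink, is less than $f(x)-f(y^*)$.
\item In each gadget, every $k$-strategy, from every mode, enters a sink or makes an error with probability at least $1/8$.
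\end{itemize}
Then some run has a high trace and infinitely many errors.
\end{lem}

\begin{proof}
Since $0\le f\le1$, the value exceeds $f(y^*)$. By~\eqref{H}, some $k$-strategy produces a high trace with positive probability. Almost surely it enters a sink or makes infinitely many errors.
\end{proof}

Each gadget below has a parameter $\delta\le1/3$, and its honest risk tends to $0$ with $\delta$. Choosing $\delta$ separately for each gadget makes the total risk as small as required.

\begin{lem}\label{lem:highcut}
Let $x$ be high, with sites $vu_i\equiv v$ for a fixed $v\in C^+$. Then $x$ has a high variation in which infinitely many sites are replaced by $v$.
\end{lem}

\begin{proof}
Each gadget is a frame with $M=4R$ and $N_j\ge\theta_j^{-|v|}/\delta$. At a site $vu_i$ of group $j$, chance schedules $v$ with probability $\delta$, and $vu_i$ otherwise. The run then reaches a hub that records only the offset and the site. There the controller may \emph{repair}, which emits $u_i$ and then enters a sink with probability $1/N_j$. An unrepaired $v$ is an error. All possible outputs are variants of the site. The honest strategy repairs exactly after $v$, with risk at most $M\delta$.

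Suppose that a $k$-strategy repairs at this hub in the set $B$ of modes. Whatever the mode at the start of the window, the probability of a sink or an error at this site is
\[
\delta P_v(Q\setminus B)+\frac{1-\delta}{N_j}P_{vu_i}(B)
\ \ge\ \frac{\theta_j^{-|v|}P_v(Q\setminus B)+P_{vu_i}(B)}{2N_j}
\ \ge\ \frac{1-\beta_j}{2N_j},
\]
by Lemma~\ref{lem:scales}(a). By~\eqref{eq:frame}, some $j$ has $\bar\beta_j\le1/2$. Let $Z$ be the sum of these lower bounds over group $j$. It depends only on the offset, and satisfies $0\le Z\le1/2$ and $\E Z\ge1/4$. So a sink or an error occurs with probability at least $\E(1-\exp(-Z))\ge\E Z/2\ge1/8$. Apply Lemma~\ref{lem:risk}.
\end{proof}

\begin{lem}\label{lem:allloops}
Suppose that a fixed $w\in[z]$ occurs infinitely often in a high word, starting at the vertex $e$. Then there is a high word in which every loop occurs infinitely often, starting at $e$.
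\end{lem}

\begin{proof}
Take disjoint such occurrences of $w$ as sites. Enumerate the nonempty loops. For the $t$-th gadget, let $c_1\cdots c_L$ be the concatenation of the first $t$ of them. By~\eqref{eq:edges}, for each $i$ we can write $w=a_ic_ib_i$ with $\varphi(a_i)=e\varphi(c_1\cdots c_{i-1})$. In particular,
\begin{equation}\label{eq:same}
a_1c_1\cdots c_{i-1}\equiv a_i .
\end{equation}

The gadget copies the text between the sites and performs the following \emph{trial} at each site. Chance picks $i\in\{1,\dots,L\}$ and even times $\tau_0<\dots<\tau_{|w|+L}<T$ uniformly, where $T$ is specified below. It emits $a_i$ at the times $\tau_1,\dots,\tau_{|a_i|}$ and reaches a hub $h_i$ at time $\tau_{|w|+i}$. The hub records the chosen times, but not how it was reached. At $h_i$ the controller has these options.
\begin{itemize}
\item \emph{Continue.} This transition emits $c_i$. If $i<L$, chance then moves silently to $h_{i+1}$ with probability $\delta$. Otherwise $b_i$ is emitted and the trial ends.
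\item \emph{Repair}, if $i\ge2$. This emits $b_{i-1}$, enters a sink with probability $\delta^L$, and ends the trial.
\end{itemize}
Every possible output is a loop. Passing through all hubs and emitting $a_1c_1\cdots c_Lb_L$ is an error. The honest strategy continues at the first hub that it meets and repairs at the second. It emits $w$, with risk at most $\delta^{L+1}$.

Fix a $k$-strategy. Color each pair $\tau<\tau'$ of even times by the tuple $(\mu_c)_{c\in C_\bullet}$, where $\mu_c:Q\to Q$ is the effect of reading $c$ at time $\tau$ and then $\bullet$ until time $\tau'$. By Ramsey's theorem, if $T$ is large in terms of $k$, $|C|$ and $|w|+L$, some choice of the times is monochromatic. For this choice $\mu_\bullet\circ\mu_c=\mu_c$ for all $c\in C_\bullet$. So the mode at a hub is obtained from the mode at time $\tau_1$ by running the deterministic automaton $(\mu_c)_{c\in C}$ on the word emitted in the trial. By~\eqref{eq:same}, the mode at $h_i$ is the same whether $h_i$ is entered directly or through $h_1,\dots,h_{i-1}$.

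Hence, for these times, the strategy either repairs on entering some hub directly, or continues all the way from $h_1$ to $h_L$. In both cases a sink or an error has probability at least $\gamma\delta^L$. Here $\gamma$ is the probability of each initial choice of chance, which does not depend on $\delta$. Let the gadget contain $\lceil1/(\gamma\delta^L)\rceil$ trials. Then a sink or an error has probability at least $1/2$, and the honest risk is at most $2\delta/\gamma$. Apply Lemma~\ref{lem:risk}, and note that $a_1$ ends at $e$.
\end{proof}

\begin{lem}\label{lem:highgeneric}
If every loop occurs infinitely often in a high word $x$, starting at $e$, then the set of high words is not meager.
\end{lem}

\begin{proof}
Otherwise take the loops $\ell_n$ of Lemma~\ref{lem:baire} for this set. We cut $x$ into consecutive stretches and perform one trial for each. For a stretch starting at position $m_0$, choose positions $m_0<\dots<m_{k+1}$ at which $x$ is at $e$, such that $x[m_j,m_{j+1})$ begins with $\ell_{2m_{j-1}}$ for $1\le j\le k$.

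Chance picks $i\in\{0,\dots,k\}$. Each $i<k$ has probability $\delta^{k-i}$, and $i=k$ has the remaining probability, which is at least $1/2$. Chance emits $x[m_0,m_i)$ and moves to a hub. The controller picks $j\in\{0,\dots,k\}$. This emits $x[m_j,m_{k+1})$ and enters a sink with probability $\delta^{j+1}$. The outcome $j>i$ is an error. The honest strategy picks $j=i$, with risk at most $(k+1)\delta^{k+1}$.

A $k$-strategy answers some $i$ with $j\ne i$. If $j>i$, an error has probability at least $\delta^k$. If $j<i$, a sink has probability at least $\delta^{k-i+j+1}/2\ge\delta^k/2$. So Lemma~\ref{lem:risk} applies to gadgets of $\lceil\delta^{-k}\rceil$ trials, whose honest risk is at most $2(k+1)\delta$.

Each trial emits a loop at most twice as long as its stretch. Thus an error emits $\ell_{2m_{j-1}}$ after a loop of length at most $2m_i\le2m_{j-1}$. By Lemma~\ref{lem:baire}, a trace with infinitely many errors is not high, a contradiction.
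\end{proof}

\subsection{Low words}\label{sec:low}

We have no hypothesis on $-f$, so low words need a different method. We build MDPs in which every $k$-strategy produces essentially a given low word $y$, while an unrestricted strategy can change $y$ infinitely often. By~\eqref{H}, these changes cannot raise the expected payoff.

Let $y$ be low and cut into nonempty stretches. For each $t\ge1$ suppose that we have two gadgets of the same length. The \emph{idle} one offers no choices to the controller and emits the $t$-th stretch. The \emph{active} one emits a variant of it. The pair is \emph{$\eta_t$-hidden} if, for every $k$-strategy, starting time and starting mode, the two distributions of the exit mode are at distance at most $\eta_t$.

Combine these gadgets with the MDP $\B$ of Theorem~\ref{thm:buchi}. In round $t$, make one silent step of $\B$. Then run the $t$-th active gadget if the state reached lies in $F$, and the $t$-th idle gadget otherwise.

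\begin{lem}\label{lem:hidden}
If $\sum_t\eta_t<\infty$, then this MDP has value $f(y)$, and some run with infinitely many active rounds has a low trace.
\end{lem}

\begin{proof}
Fix a $k$-strategy and a round $t_0$, and consider the process of the states of $\B$ and the modes between the gadgets. From round $t_0$ on, let the mode pass through each gadget as if it were idle. This changes the distribution of the process by at most $\sum_{t\ge t_0}\eta_t$.

In the modified process the later modes are generated without reference to $\B$, because the steps of $\B$ are silent. Condition on the past and on all these modes. The later choices in $\B$ are then a function of the round and the state. Preceded by the finite path taken so far, they form a Markov strategy of $\B$. So $F$ is almost surely visited only finitely often.

Letting $t_0\to\infty$, the same holds in the original process. Thus every $k$-strategy attains $f(y)$, which is the value by~\eqref{H}. Under $\sigma_\B$, infinitely many rounds are active with positive probability, and all other runs pay $f(y)$. So not all runs with infinitely many active rounds pay more than $f(y)$.
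\end{proof}

\begin{lem}\label{lem:insert}
Let $y$ be low, with sites $vu_iv'$ for fixed words $v,v'$. For each $i$ let $\tilde v_iu_i\tilde v'_i$ be a variant of the $i$-th site, with $\tilde v_i\equiv v$ and $\tilde v'_i\equiv v'$. Then replacing some infinite set of sites by these variants gives a low word.
\end{lem}

\begin{proof}
For round $t$ put $\eta=2^{-t}$ and $M=2R/\eta$. The idle gadget is a frame with $N_j\ge\kappa_j/\eta^2$, where $\kappa_j=\theta_j^{-|vv'|}$. In the active gadget, chance first picks a group $j$ and a site in it, both uniformly, and the frame schedules the variant at that site.

Fix $j$ and the offset. For a site $i$ of group $j$, let $P_i$ and $\tilde P_i$ be the transition matrices of the mode across its window, for the original word and for the variant. By Lemma~\ref{lem:scales}(a), each row of the entrywise minimum of $\tilde P_i$ and $\kappa_jP_i$ has mass at least $1-\beta_j$. Fill up the missing mass with a multiple of the row of $P_i$. This gives a stochastic matrix $\hat P_i\le(\kappa_j+1)P_i$ whose rows are within $\beta_j$ of those of $\tilde P_i$.

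In the idle frame, let $Z_i=\hat P_i(q,q')/P_i(q,q')$, where $q$ and $q'$ are the modes at the two ends of the window of site $i$. Given the past, $Z_i$ has mean $1$ and variance at most $\kappa_j$. Hence the $Z_i$ are uncorrelated. Using $\hat P_i$ at one uniformly chosen site gives a distribution of mode sequences with density $\frac1{N_j}\sum_iZ_i$ relative to the idle one. Their distance is therefore at most $\sqrt{\kappa_j/N_j}\le\eta$.

By~\eqref{eq:frame}, replacing $\hat P_i$ by $\tilde P_i$ costs at most $2R/M=\eta$ on average over $j$, the site and the offset. So the pair is $2\eta$-hidden, and Lemma~\ref{lem:hidden} applies.
\end{proof}

The counterpart of Lemma~\ref{lem:highcut} is harder, because a memory may be able to notice that a long site has become short. We use two MDPs. The first shows that certain mild changes do not help. In the second, an unrestricted strategy can shorten sites, whereas a $k$-strategy achieves only mild changes.

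\begin{lem}\label{lem:lowcut}
Let $y$ be low, with sites $vu_iv'$, where $v,v'\in C^+$ are fixed and $v$, $v'$ and all $u_i$ lie in one idempotent $\cong$-class. Then $y$ has a low variation in which infinitely many sites are replaced by $v$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:insert} we may assume that the sites are $v^iu_iv^i$, for $i$ in an infinite set. For round $t$ put $\eta=4^{-t}$ and $M=2R/\eta$, and build a frame as follows. Given $\theta_j$, choose $L=L_j\ge2$ and $N_j$ with
\[
2(1-\theta_j^{|v|})^{L-1}\le\eta,\qquad N_j\ge1+\theta_j^{-2L|v|}/\eta .
\]
Group $j$ consists of the next $N_j$ sites with $i\ge3L$. Skipped sites count as ordinary text. Write a site of group $j$ as $v^{2L}b$, where $b=v^{i-2L}u_iv^i$. Call $vb$ and $v^{2L}$ its \emph{mild} variants. The site and its mild variants all have the form $v^Luv^L$ with $vuv\equiv v$.

\emph{The first MDP.} The idle gadget is this frame. In the active gadget, chance picks $j$ uniformly. The controller then selects mild variants for at most $2^t+1$ sites of group $j$. Only afterwards is the offset drawn and the frame run with these variants. By Lemma~\ref{lem:scales}(b) and~\eqref{eq:frame}, each changed site moves the distribution of the exit mode by at most $\eta+\bar\beta_j$. Averaging over $j$, the pair is $2(2^t+1)4^{-t}$-hidden. By Lemma~\ref{lem:hidden}, the resulting MDP $\M_1$ has value $f(y)$.

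\emph{The second MDP.} In $\M_2$, chance decides round by round whether the round is active. It stores these decisions in the state, and gives them the joint distribution that they have in $\M_1$ under $\sigma_\B$. An inactive round emits its stretch unchanged. In an active round, chance picks $j$ uniformly and runs the frame with the following change at each site $v^{2L}b$ of group $j$.

With probability $1/N_j$, independently of everything else, the site is \emph{short} and $v$ is scheduled. Otherwise $v^{2L}$ is scheduled. The run then reaches a hub that forgets this choice and the scheduled times. Next $b$ is emitted, unless the controller \emph{cuts} at the hub, which it may do once per round. Cutting a short site gives $v$. The other outcomes are the original site and its mild variants.

\emph{A $k$-strategy rarely cuts a short site.} Fix a $k$-strategy $\sigma$ in $\M_2$, the history before an active round, $j$ and the offset. Let $\pi_i(q)$ be the probability of entering the window of site $i$ of group $j$ in mode $q$, with the cut still unused. Let $B_i$ be the set of modes in which $\sigma$ then cuts at the hub. Below, $P_w$ refers to this window and the starting mode $q$, and $\beta_j$ refers to this window. There is at most one cut, so
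\[
\sum_{i,q}\pi_i(q)\,(1-1/N_j)\,P_{v^{2L}}(B_i)\le1 .
\]
Since $v\equiv v^{2L}$, Lemma~\ref{lem:scales}(a) bounds the probability of cutting a short site by
\[
\frac1{N_j}\sum_{i,q}\pi_i(q)P_v(B_i)\ \le\ \frac{\theta_j^{-2L|v|}}{N_j-1}+\frac1{N_j}\sum_i\beta_j .
\]
By~\eqref{eq:frame}, the average over the offset and $j$ is at most $2\eta$. Moreover, the expected number of short sites is $1$, so there are more than $2^t$ with probability at most $2^{-t}$. By the Borel--Cantelli lemma, almost surely the outputs of all but finitely many active rounds are among those that the controller can select in $\M_1$.

\emph{Comparison.} Consider the following unrestricted strategy in $\M_1$. It plays $\sigma_\B$ in $\B$, and privately simulates $\sigma$ in $\M_2$, with the same active rounds and the same indices $j$. In each active round it selects the simulated output if this is allowed, and otherwise changes nothing. The real and the simulated trace almost surely differ at only finitely many sites, so they have the same payoff. Hence $\sigma$ attains at most $\val(\M_1)=f(y)$. By~\eqref{H}, $\val(\M_2)\le f(y)$.

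Finally, consider the unrestricted strategy in $\M_2$ that cuts the first short site of each round. It succeeds with probability at least $1/2$ in every active round. With positive probability infinitely many rounds are active, and then almost surely infinitely many sites become $v$. The runs with finitely many active rounds pay $f(y)$. So some trace in which infinitely many sites become $v$ pays at most $f(y)$.
\end{proof}

\subsection{Proof of the characterization}

\begin{lem}\label{lem:shorten}
Let $x$ be high (resp.\ low), with sites $w_1,w_2,\dots$. Then there are a word $w$ and a high (resp.\ low) variation of $x$ in which infinitely many sites $w_i\cong w$ are replaced by $w$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:simon}, the sites have factorization trees of bounded height for $\cong$. We use induction on the bound. If infinitely many sites are letters, the pigeonhole principle suffices. Otherwise, keep only the sites whose root has at least two children.

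Apply the induction hypothesis to their first children, so that infinitely many of these become the same word $v$. Keep only those sites. Apply the hypothesis to their last children, so that infinitely many become the same word $v'$, and again keep only those sites. If infinitely many of the remaining roots have two children, take $w=vv'$. Otherwise infinitely many sites now have the form $vu_iv'$, with all three factors in one idempotent class. Take $w=v$ and apply Lemma~\ref{lem:highcut} (resp.\ Lemma~\ref{lem:lowcut}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:shorten} to $x^*$ and to $y^*$, with their blocks from $[z]$ as sites. We obtain a high word and a low word, each of which contains a fixed word of $[z]$ infinitely often, starting at $e$. By Lemmas~\ref{lem:allloops} and~\ref{lem:highgeneric}, the set of high words is not meager.

So by Lemma~\ref{lem:baire} the set of low words is meager. Take the loops $\ell_n$ for it. Let $y$ be the low word just obtained. Its sites are the blocks equal to a fixed $v\in[z]$, ending at positions $m_1<m_2<\cdots$. Define recursively
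\[
m'_i=m_i+\sum_{l<i}|\ell_{m'_l}|,\qquad\tilde v_i=v\,\ell_{m'_i}.
\]
Then $\tilde v_i$ is a loop and $\tilde v_i\equiv v$. By Lemma~\ref{lem:insert}, with $u_i$ and $v'$ empty, infinitely many of these replacements can be made so that the result is low. But each of them places $\ell_{m'_i}$ after a loop of length at most $m'_i$. This contradicts the choice of the loops $\ell_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Assume (3). Constant payoffs are finite-state, so after an affine change we may assume that $f=f_{p_0}$ for the initial state $p_0$ of the residual automaton.

Iterate~\eqref{eq:rec} along a word $x$. If infinitely many transitions are discounted, then $\prod_n\lambda_n=0$, since $\lambda$ takes finitely many values. In this case~\eqref{eq:fs} holds for any $g$. Otherwise, the payoff $f_p$ of the current state, evaluated on the remaining suffix, is eventually equal to a constant $\bar f(x)$. Then~\eqref{eq:fs} holds with $\bar f(x)$ in place of $g(\Inf)$.

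Let $L_p$ be the regular set of words that lead to $p$. By Ramsey's theorem, every word of the second kind lies in a set $L_p[z]^\omega$, where $zz\cong z$ and $z$ labels an undiscounted cycle at $p$. There are finitely many such sets, they are $\omega$-regular, and $\bar f$ is constant on each of them by Proposition~\ref{prop:key}. Take the product of the residual automaton with deterministic Muller automata for these sets~\cite{McN66}. In this product, $\bar f(x)$ is a function of $\Inf$. So $f$ is finite-state.
\end{proof}

\begin{cor}\label{cor:main}
A Borel objective satisfies the conditions of Theorem~\ref{thm:main} iff it is $\omega$-regular. A shift invariant payoff satisfies them iff it takes finitely many values, each on an $\omega$-regular set. A payoff $f$ satisfies them iff $-f$ does.
\end{cor}

\begin{proof}
For an objective, every non-constant residual has range $\{0,1\}$, so the automaton above has $\lambda\in\{0,1\}$. A non-constant shift invariant payoff has a single residual, so $\lambda=1$ on all reachable transitions. In both cases~\eqref{eq:fs} has finitely many values and $\omega$-regular level sets. Conversely, any such payoff has the form~\eqref{eq:fs}, with $\lambda=1$ and a product of Muller automata. Finally, finite-state payoffs are closed under negation.
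\end{proof}

\section{Necessity of the Assumptions}\label{sec:limits}

Three features of the setting are easily seen to be needed.
\begin{itemize}
\item \emph{Finitely many colors.} The objective of Theorem~\ref{thm:mm} distinguishes infinitely many rewards, yet one mode suffices.
\item \emph{Silent transitions.} Without them, every singleton $\{y\}$ becomes a safety objective once the step counter is added to the states. So one mode suffices, even if $y$ is not ultimately periodic.
\item \emph{A bound independent of $\eps$.} By continuity of measures and Theorem~\ref{thm:upper}, every countable union of $\omega$-regular objectives has $\eps$-optimal $k$-strategies, with $k$ depending on $\eps$ and the MDP.
\end{itemize}
The characterization also fails for memory that is not chromatic. Let $|C|\ge2$ and let $W$ be the set of words that are not ultimately periodic. It is not $\omega$-regular, since every nonempty $\omega$-regular set contains an ultimately periodic word.

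\begin{prop}
In every finitely branching MDP, $W$ has $\eps$-optimal randomized strategies that use a step counter and one bit whose updates may read the states.
\end{prop}

\begin{proof}
Let $\val(s)$ be the value of $W$ from the state $s$, and let $V$ be the event $\val(s_t)\to1$. By L\'evy's zero-one law, $W$ implies $V$ almost surely under every strategy. By Theorem~\ref{thm:mm}, there is an MD strategy $\sigma_n$ that attains $V$ with probability at least $\val(s)-2^{-n}$ from every $s$.

Let $y_n(s)$ be the ultimately periodic word that $\sigma_n$ emits from $s$ with probability greater than $1/2$, if there is one. Call a transition $s\xrightarrow{c}s'$ \emph{quiet} if both words exist and $y_n(s)=c\,y_n(s')$, reading $\bullet$ as the empty word. Consider the payoff $\val(s')$ collected at the first transition $s\to s'$ that is not quiet, or $0$ if there is none. Its value from $s$ is at least $\val(s)$, because a run of quiet transitions violates $W$. After adding a final coin toss, this is a reachability objective. By Ornstein's theorem~\cite{Orn69}, some MD strategy $\sigma'_n$ is $2^{-n}$-optimal for it from all states.

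Play in phases $n=n_0,n_0+1,\dots$ of fixed lengths. At the start of phase $n$, in a state $s$, toss a fair coin. On tails play $\sigma_n$. On heads play $\sigma'_n$ until a transition is not quiet, and then $\sigma_n$. This needs one bit.

Suppose that the phase never ended. Then $V$ would have probability at least $\val(s)-2\cdot2^{-n}$. Moreover, the trace from $s$ would differ from any given ultimately periodic word $y$ with probability at least $(\val(s)-2^{-n})/4$. Indeed, unless $y=y_n(s)$, it differs with probability at least $1/2$ on tails. If $y=y_n(s)$, then on heads, after the first transition that is not quiet, $\sigma_n$ completes $y$ with probability at most $1/2$.

Only finitely many histories lead to the start of the phase. So we can make the phase long enough that the following hold after each of them.
\begin{itemize}
\item The expected value of the state at the end of the phase is at least $\val(s)-3\cdot2^{-n}$.
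\item For each of the first $n$ ultimately periodic words, the whole trace has deviated from that word by the end of the phase with probability at least $\val(s)/4-2^{-n}$.
\end{itemize}
The bounded supermartingale $\val(s_t)$ converges to some $Z\le1$ with $\E Z\ge\val(s_0)-6\cdot2^{-n_0}$. By the conditional Borel--Cantelli lemma, almost every run with $Z>0$ deviates from every ultimately periodic word. So $W$ has probability at least $\E Z$, and it remains to choose $n_0$ large.
\end{proof}

\section{Conclusion and Outlook}

Over finitely many colors, and with silent transitions, a step counter plus bounded chromatic memory suffices in countable MDPs exactly for the finite-state payoffs. Discounting and $\omega$-regular conditions thus account for all payoffs of this strategy complexity.

Two questions remain open. The first is to describe the strictly larger class obtained when the memory may read the states. The second is to determine the least sufficient number of modes for a given finite-state payoff, for which Lemma~\ref{lem:res} and Theorem~\ref{thm:upper} give a lower and an upper bound.

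\end{document}
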